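\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\zs}{\mathbb{Z}}
\newcommand{\tS}{\widetilde S}
\newcommand{\cS}{\mathcal S}
\newcommand{\ctS}{\widetilde{\mathcal S}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\inv}{\operatorname{inv}}

\begin{document}
\title{321-avoiding affine permutations and a single determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the formulas counting finite and
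affine $321$-avoiding permutations by size and inversion number. The running
maximum of such a permutation defines a closed walk in a graph whose elementary
cycles are the segments of integers. The $q$-Bessel series in the formulas is
then the plain expansion of the determinant attached to this graph. The same
determinant, with other weights, counts involutions. The graph also provides a
bijection between periodic parallelogram polyominoes and pyramids of segments,
which Biagioli, Jouhet and Nadeau asked for.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In the symmetric group, avoiding the pattern $321$ is the same as being fully
commutative, by a theorem of Billey, Jockusch and Stanley~\cite{BJS}.
Green~\cite{Green} extended this to the affine symmetric group. In both groups
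the Coxeter length is the number of inversions~\cite[\S8.3]{BB}, so counting
$321$-avoiding permutations by inversions amounts to counting fully commutative
elements by length.

The finite case was solved by Barcucci \emph{et al.}~\cite{barcucci} in terms of
a $q$-Bessel series $J(x)$. A first, rather involved, formula in the affine case
is due to Hanusa and Jones~\cite{HJ}. Biagioli, Bousquet-M\'elou, Jouhet and
Nadeau~\cite{BBJN} then found that the affine series is $-xJ'(x)/J(x)$ up to an
elementary correction, and that involutions behave similarly. These results are
Theorems~\ref{thm:main} and~\ref{thm:inv} below.

We know of three proofs of this affine formula. All of them start from the
description of fully commutative elements by alternating
diagrams~\cite{Green,BJN-long}. The proof in~\cite{BBJN} solves a system of
non-linear $q$-equations. The other two are due to Biagioli, Jouhet and
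Nadeau~\cite{BJN}, and use Viennot's heaps of pieces~\cite{Viennot}. The first
goes through bicolored Motzkin walks and heaps of monomers and dimers. Its
denominator is $(xq;q)_\infty J(x)$, whose evaluation takes a sign-reversing
involution and a bijection on words. The second goes through periodic
parallelogram polyominoes and heaps of segments. There $J(x)$ appears at once,
but the heaps obtained are not pyramids, and a delicate cancellation argument is
needed to count them.

The purpose of this paper is to show that both difficulties disappear, along
with reduced words, diagrams and heaps, if $\sigma$ is encoded by
\[
h(i)=\max_{j\le i}\sigma(j)-i .
\]
This is a closed walk which never goes down by more than one unit. Closed walks
are counted by the logarithmic derivative of a determinant, and a determinant is
a signed sum over sets of disjoint cycles. For these walks a cycle is just a
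segment, and the sum is $J(x)$, term by term.

The ingredients have classical sources. For finite permutations, the encoding is
a form of Krattenthaler's bijection with Dyck paths~\cite{Kratt}, and its effect
on inversions is described by Cheng \emph{et al.}~\cite[Proposition~4.1]{CEKS}.
The determinant formulas are those of the transfer-matrix
method~\cite[\S4.7]{EC1}. The sum over disjoint segments was computed by
Bousquet-M\'elou and Viennot~\cite[Proposition~4.1]{BMV}, and reading the cycles
of a \L ukasiewicz path as segments is an idea from Viennot's theory of heaps.
Our contribution is the periodic version of the encoding, and the observation
that it reduces the whole problem to this one sum. All that is needed for
Theorems~\ref{thm:main} and~\ref{thm:inv} is proved below.

Section~\ref{sec:321} contains the statements and the encoding. In
Section~\ref{sec:segments} we expand the determinant, which completes the proof
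of Theorem~\ref{thm:main}. Involutions are treated in Section~\ref{sec:inv}. A
last section, on which nothing else depends, answers a question
from~\cite{BJN} about polyominoes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{321-avoiding affine permutations and periodic paths}\label{sec:321}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The enumeration formulas}

\begin{Definition}
For $n\ge1$, let $\tS_n$ be the set of bijections $\sigma:\zs\to\zs$ which
commute with the translation $i\mapsto i+n$ and satisfy
$\sum_{i=1}^n(\sigma(i)-i)=0$. Its elements are the \emph{affine permutations}
of size $n$.
\end{Definition}

We identify $S_n$ with the set of those $\sigma\in\tS_n$ which preserve
$\{1,\dots,n\}$, or equivalently $\zs_{\le0}$. An \emph{inversion} of $\sigma$
is a pair of integers $(i,j)$ with $i<j$ and $\sigma(i)>\sigma(j)$. We write
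$\inv(\sigma)$ for the number of inversions with $1\le i\le n$, that is, the
number of inversions up to translation by $(n,n)$. We say that $\sigma$
\emph{avoids $321$} if it does not have two inversions of the form $(i,j)$ and
$(j,k)$. With a superscript $(321)$ indicating this restriction, set
\[
S(x,q):=\sum_{n\ge1}x^{n-1}\sum_{\sigma\in S_n^{(321)}}q^{\inv(\sigma)},
\qquad
\tS(x,q):=\sum_{n\ge1}x^{n}\sum_{\sigma\in \tS_n^{(321)}}q^{\inv(\sigma)}.
\]
Let $\cS(x,q)$ and $\ctS(x,q)$ be the same sums restricted to involutions. With
$(x;q)_k:=\prod_{i=0}^{k-1}(1-xq^i)$, define
\[
J(x):=\sum_{k\ge0}\frac{(-x)^kq^{\binom k2}}{(q;q)_k(xq;q)_k},
\qquad
\cJ(x):=\sum_{k\ge0}
\frac{(-1)^{\lceil k/2\rceil}x^kq^{\binom k2}}{(q^2;q^2)_{\lfloor k/2\rfloor}}.
\]
We work in $\zs[[x,q]]$, and a prime denotes the derivative in $x$. The
following are Theorems~2.3 and~2.4 of~\cite{BJN}, first obtained
in~\cite{barcucci,BBJN}.

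\begin{Theorem}\label{thm:main}
We have
\[
S(x,q)=\frac1{1-xq}\,\frac{J(xq)}{J(x)}
\qquad\text{and}\qquad
\tS(x,q)=-x\frac{J'(x)}{J(x)}-\sum_{n\ge1}\frac{x^nq^n}{1-q^n}.
\]
\end{Theorem}

\begin{Theorem}\label{thm:inv}
We have
\[
\cS(x,q)=\frac{\cJ(-xq)}{\cJ(x)}
\qquad\text{and}\qquad
\ctS(x,q)=-x\frac{\cJ'(x)}{\cJ(x)}.
\]
\end{Theorem}

\subsection{Records}

The condition $\sum_{i=1}^n(\sigma(i)-i)=0$ has the following consequence.

\begin{Lemma}\label{lem:balance}
For $\sigma\in\tS_n$ and all integers $s,t$,
\begin{equation}\label{eq:balance}
\#\{j>s:\sigma(j)\le t\}-\#\{j\le s:\sigma(j)>t\}=t-s.
\end{equation}
\end{Lemma}

\begin{proof}
Both sets are finite, as $\sigma(j)-j$ is bounded. When $t$ becomes $t+1$, the
integer $\sigma^{-1}(t+1)$ either enters the first set or leaves the second.
When $s$ becomes $s+1$, the integer $s+1$ either leaves the first set or enters
the second. So the left-hand side is $t-s+\kappa$ for a constant $\kappa$. For
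$(s,t)=(i,\sigma(i))$, it is the number of inversions $(i,j)$ minus the number
of inversions $(j,i)$. Summing over $1\le i\le n$ gives
$\inv(\sigma)-\inv(\sigma)=n\kappa$, so $\kappa=0$.
\end{proof}

Call $i$ a \emph{record} of $\sigma$ if there is no inversion $(j,i)$. Suppose
that $\sigma$ avoids $321$. If $i$ is not a record, then there is no inversion
$(i,j)$; in particular \emph{$\sigma$ is increasing on its non-records}. Now
take $(s,t)=(i,\sigma(i))$ in~\eqref{eq:balance}. We find that a non-record $i$
has $\sigma(i)<i$, and that a record $i$ is the left end of exactly
$\sigma(i)-i$ inversions. Thus \emph{$i$ is a record if and only if
$\sigma(i)\ge i$}, and
\begin{equation}\label{eq:inv}
\inv(\sigma)=\sum_{\substack{1\le i\le n\\ i\text{ record}}}(\sigma(i)-i).
\end{equation}
In the other direction, a permutation which is increasing on a set and on its
complement avoids $321$, by the pigeonhole principle.

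\subsection{From permutations to periodic \L ukasiewicz paths}

\begin{Definition}
Let $\cL_n$ be the set of \emph{paths} $h:\zs\to\zs_{\ge0}$ such that
$h(i+n)=h(i)$ and $h(i)\ge h(i-1)-1$ for all $i$. The $i$th step
$h(i-1)\to h(i)$ is a \emph{fall} if $h(i)=h(i-1)-1$, and a \emph{rise}
otherwise. In particular, level steps are rises.
\end{Definition}

\begin{Proposition}\label{prop:bij}
The map $\sigma\mapsto h$, where $h(i)=\max_{j\le i}\sigma(j)-i$, is a bijection
from $\tS_n^{(321)}$ onto the set of paths in $\cL_n$ other than the positive
constant ones. Moreover,
\begin{itemize}
\item[$(i)$] $\inv(\sigma)$ is the sum of $b$ over the rises $a\to b$ in one
period of $h$;
\item[$(ii)$] $\sigma\in S_n$ if and only if $h(0)=0$.
\end{itemize}
\end{Proposition}

\begin{proof}
Throughout the proof we write $M(i)=i+h(i)$.

Let $\sigma\in\tS_n^{(321)}$. Then $M$ is weakly increasing,
and~\eqref{eq:balance} at $(i,M(i))$ gives
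\[
h(i)=\#\{j>i:\sigma(j)\le M(i)\}\ge0 .
\]
So $h\in\cL_n$, and $h(0)=0$ exactly when $\sigma$ preserves $\zs_{\le0}$, which
is~$(ii)$. The $i$th step is a rise exactly when $M(i)>M(i-1)$, that is, when
$i$ is a record. In that case $h(i)=\sigma(i)-i$, so $(i)$ follows
from~\eqref{eq:inv}. If $h$ is constant, then every $i$ is a record and
$\sigma(i)=i+h(0)$; hence $h=0$ and $\sigma$ is the identity.

It remains to show that a non-constant $h\in\cL_n$ has exactly one preimage.
Being periodic, $h$ has both rises and falls. Let $R\subset\zs$ be the set of
indices of its rises. The map $M$ is strictly increasing on $R$ and commutes
with translation by $n$. Hence the two sets
\[
\zs\setminus R=\{\dots<p_0<p_1<\cdots\},\qquad
\zs\setminus M(R)=\{\dots<v_0<v_1<\cdots\}
\]
consist of the same number $m\ge1$ of classes modulo $n$, so that
$p_{k+m}=p_k+n$ and $v_{k+m}=v_k+n$. A preimage of $h$ must agree with $M$ on
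$R$ and be increasing elsewhere. It is therefore one of the bijections
$\sigma_r$, $r\in\zs$, given by
\[
\sigma_r(i)=M(i)\quad(i\in R),\qquad \sigma_r(p_k)=v_{k+r}\quad(k\in\zs).
\]
Each $\sigma_r$ avoids $321$ and commutes with translation by $n$. It thus
permutes the classes modulo $n$, so $\sum_{i=1}^n(\sigma_r(i)-i)$ is a multiple
of $n$. When $r$ becomes $r+1$, this sum grows by
$\sum_{k=1}^m(v_{k+r+1}-v_{k+r})=n$. So exactly one $\sigma_r$ lies in $\tS_n$;
call it $\sigma$.

We check that the path of $\sigma$ is $h$. Suppose that $\sigma(i)>M(i)$ for
some $i$, necessarily outside $R$. Then every $j>i$ has $\sigma(j)>M(i)$, since
$\sigma(j)=M(j)>M(i)$ if $j\in R$, and $\sigma(j)>\sigma(i)$ if $j\notin R$.
So~\eqref{eq:balance} at $(i,M(i))$ gives $h(i)<0$, which is false. Hence
$\sigma(j)\le M(j)\le M(i)$ whenever $j\le i$, with equality throughout when $j$
is the largest element of $R$ not exceeding $i$. This proves that
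$\max_{j\le i}\sigma(j)=M(i)$.
\end{proof}

\begin{Example}
Let $\sigma\in\tS_4^{(321)}$ have values
$\cdots\mid0,-5,1,-2\mid\mathbf{4,-1,5,2}\mid8,3,9,6\mid\cdots$, with
$\sigma(1),\dots,\sigma(4)$ in bold. Then $h(0),\dots,h(4)$ is the walk
$1\to3\to2\to2\to1$. Its rises are $1\to3$ and $2\to2$, and
$\inv(\sigma)=3+2$.
\end{Example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Periodic paths and disjoint segments}\label{sec:segments}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Enumeration of paths}

Give each rise $a\to b$, where $0\le a\le b$, a weight $w(a,b)\in q^b\zs[q]$,
and give each fall the weight $1$. The weight $w(h)$ of $h\in\cL_n$ is the
product of the weights of its steps $1,\dots,n$. A \emph{segment} is a set
$[a,b]=\{a,a+1,\dots,b\}$ with $0\le a\le b$. Define
\begin{equation}\label{eq:D}
D(x):=\sum_{F}\ \prod_{[a,b]\in F}\bigl(-x^{b-a+1}w(a,b)\bigr),
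\end{equation}
where $F$ runs over all finite sets of pairwise disjoint segments. Let $D_0(x)$
be the part of this sum in which some segment of $F$ contains $0$.

\begin{Lemma}\label{lem:det}
We have
\[
\sum_{n\ge1}x^n\sum_{h\in\cL_n}w(h)=-x\frac{D'(x)}{D(x)}
\qquad\text{and}\qquad
\sum_{n\ge1}x^n\sum_{\substack{h\in\cL_n\\h(0)=0}}w(h)=-\frac{D_0(x)}{D(x)}.
\]
\end{Lemma}

\begin{proof}
A periodic path reaches its maximum by a rise. So a path or a segment that goes
above height $N$ contributes a multiple of $q^{N+1}$. As $D(0)=1$, it suffices
to prove the lemma with all paths and segments confined to $\{0,\dots,N\}$, for
each $N$. Consider the weighted directed graph on this set whose arcs are the
rises and the falls, and let $T$ be its adjacency matrix.

An elementary cycle of this graph, with lowest vertex $a$ and highest vertex
$b$, can only descend one unit at a time and cannot repeat a vertex. It must
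therefore be
\begin{equation}\label{eq:cycle}
b\to b-1\to\dots\to a\to b .
\end{equation}
By the Leibniz formula, $\det(I-xT)$ is a sum over sets of disjoint elementary
cycles, in which a cycle of length $l$ contributes $-x^l$ times its weight.
Hence $\det(I-xT)=D(x)$. Likewise, deleting row and column $0$ leaves the minor
$D(x)-D_0(x)$.

With $\lambda$ running over the eigenvalues of $T$, we have
$D(x)=\prod_\lambda(1-\lambda x)$, and the first series is
\[
\sum_{n\ge1}x^n\operatorname{tr}(T^n)
=\sum_\lambda\frac{\lambda x}{1-\lambda x}=-x\frac{D'(x)}{D(x)}.
\]
The second series is the $(0,0)$ entry of $(I-xT)^{-1}-I$, which is
$(D-D_0)/D-1$ by Cramer's rule.
\end{proof}

\subsection{Generating functions for permutations}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $w(a,b)=q^b$. The positive constant paths of $\cL_n$ have total weight
$q^n/(1-q^n)$, so Proposition~\ref{prop:bij} and Lemma~\ref{lem:det} give
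\begin{equation}\label{eq:SD}
xS(x,q)=-\frac{D_0(x)}{D(x)},\qquad
\tS(x,q)=-x\frac{D'(x)}{D(x)}-\sum_{n\ge1}\frac{x^nq^n}{1-q^n}.
\end{equation}
List $k$ disjoint segments as $[a_1,b_1],\dots,[a_k,b_k]$ from left to right.
They are determined by the lengths $l_j=b_j-a_j$ and the gaps $g_1=a_1$,
$g_j=a_j-b_{j-1}-1$, which are arbitrary nonnegative integers. Since
$b_i=i-1+\sum_{j\le i}(g_j+l_j)$, the corresponding term of~\eqref{eq:D} is
\[
(-x)^kq^{\binom k2}\prod_{j=1}^k(q^{k+1-j})^{g_j}\,(xq^{k+1-j})^{l_j}.
\]
Summing these $2k$ geometric series gives the $k$th term of $J(x)$. Thus
$D(x)=J(x)$. For $D_0$ we require $k\ge1$ and $g_1=0$, which removes the factor
$1/(1-q^k)$:
\[
D_0(x)=\sum_{k\ge1}\frac{(-x)^kq^{\binom k2}}{(q;q)_{k-1}(xq;q)_k}
=-\frac{x}{1-xq}\,J(xq).
\]
Substituting in~\eqref{eq:SD} proves both formulas.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
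\section{321-avoiding affine involutions}\label{sec:inv}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{From involutions to paths}

Let $\cM_n$ be the set of paths in $\cL_n$ in which every rise is either
$0\to0$ or an \emph{up step} $a\to a+1$. These paths were attached to
involutions in~\cite[Proposition~3.2]{BJN-inv} by means of heaps. We read them
directly from the permutation.

\begin{Proposition}\label{prop:bijinv}
The map $\sigma\mapsto c$, where $c(t)=\#\{j:j\le t<\sigma(j)\}$, is a bijection
from the involutions in $\tS_n^{(321)}$ onto $\cM_n$. Moreover,
\begin{itemize}
\item[$(i)$] $\inv(\sigma)$ is the sum of $2a+1$ over the up steps $a\to a+1$
in one period of $c$;
\item[$(ii)$] $\sigma\in S_n$ if and only if $c(0)=0$.
\end{itemize}
\end{Proposition}

\begin{proof}
Since $\sigma$ is an involution, $c(t)-c(t-1)$ is the sign of $\sigma(t)-t$, and
$c(0)=0$ means that $\sigma$ preserves $\zs_{\le0}$. A fixed point $t$ is a
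record, so it has $c(t)=0$. Hence $c\in\cM_n$ and $(ii)$ holds.
By~\eqref{eq:inv}, $\inv(\sigma)$ counts the pairs $(j,t)$ with
$j\le t<\sigma(j)$ up to translation by $(n,n)$, so it equals
$c(1)+\dots+c(n)$. In a period, the steps $a\to a+1$ can be paired with the
steps $a+1\to a$, and each pair contributes $2a+1$ to this sum. This
gives~$(i)$.

The zero path comes from the identity only. Let $c\in\cM_n$ be nonzero, with up
steps at $\dots<u_0<u_1<\cdots$ and falls at $\dots<d_0<d_1<\cdots$. In a
preimage of $c$ the $u_k$ are records, so their images increase. A preimage must
therefore exchange $u_k$ and $d_k$ for all $k$, after some shift in the
numbering of the falls, and fix all other integers. Moreover $u_k<d_k$, so its
path is
\begin{equation}\label{eq:ud}
t\mapsto\#\{k:u_k\le t<d_k\}=\max\{k:u_k\le t\}-\max\{k:d_k\le t\}.
\end{equation}
For any numbering, the right-hand side has the same increments as $c$, and
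exactly one shift makes it equal to $c$. So there is at most one preimage.

Take this shift, and let $\sigma$ be the corresponding involution. It lies in
$\tS_n$, because up steps and falls are equally numerous in a period and their
displacements cancel. From $c(d_k)\ge0$ we get $u_k<d_k$, so the path of
$\sigma$ is $c$ by~\eqref{eq:ud}. Each $u_k$ is then a record, and so is each
fixed point $t$, since $c(t)=0$. As $\sigma$ is increasing on the remaining
integers $d_k$, it avoids $321$.
\end{proof}

\subsection{Generating functions for involutions}

The last computation is the same as in~\cite[\S4.2]{BJN}.

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Take $w(0,0)=1$ and $w(a,a+1)=q^{2a+1}$, and give all other rises the weight
$0$. By Proposition~\ref{prop:bijinv} and Lemma~\ref{lem:det}, we have
$x\cS=-D_0/D$ and $\ctS=-xD'/D$.

A set of $k$ disjoint segments $[a_i,a_i+1]$ is given by
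$a_i=2(i-1)+g_1+\dots+g_i$ with arbitrary gaps $g_j\ge0$, and then
$\sum_i(2a_i+1)=\binom{2k}2+2\sum_j(k+1-j)g_j$. So the sets $F$ which do not use
the segment $[0,0]$ contribute
\[
E(x):=\sum_{k\ge0}\frac{(-1)^kx^{2k}q^{\binom{2k}2}}{(q^2;q^2)_k}
\]
to $D(x)$. Translating these sets by one unit replaces $x$ by $xq$. Therefore
\[
D(x)=E(x)-xE(xq),\qquad D_0(x)=-xE(xq)-x^2qE(xq^2),
\]
where the two terms of $D_0$ come from the segments $[0,0]$ and $[0,1]$. The two
terms of $D$ are the even and odd parts of $\cJ$, so $D(x)=\cJ(x)$. Since $E$ is
even, $D_0(x)=-xD(-xq)=-x\cJ(-xq)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further remarks and questions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\noindent{\bf Pyramids and polyominoes.}
Here segments consist of positive integers. Following~\cite[\S5.1]{BJN}, we
identify a \emph{periodic parallelogram polyomino} (PPP) with a sequence of
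segments $[a_1,b_1],\dots,[a_k,b_k]$, $k\ge1$, such that $a_{i+1}\le b_i$ for
all $i$ modulo $k$. A \emph{heap} of segments, or of elementary cycles of a
graph, is a word in these objects up to commutation of adjacent disjoint
letters. It is a \emph{pyramid} if it is nonempty and all its words end with the
same letter, its \emph{top}. Give $[a,b]$ the weight $x^{b-a}yq^b$. A
weight-preserving bijection between PPPs and pyramids of segments is asked for
in~\cite[\S6]{BJN}.

One follows from~\eqref{eq:cycle} and a theorem of Viennot~\cite{Viennot}, which
we recall. Let $u$ be a vertex of a directed graph. Follow a nonempty walk from
$u$ to $u$, and each time an elementary cycle is completed, erase it and append
it to a heap. This is a bijection onto the pyramids of elementary cycles whose
top contains $u$, and it preserves the multiset of arcs.

\begin{Proposition}
There is a bijection from PPPs to pyramids of segments which preserves the
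multiset of segments, and hence the weight.
\end{Proposition}

\begin{proof}
Given a PPP, start at $b_k$, descend by falls to $a_1$, rise to $b_1$, descend
to $a_2$, and so on, ending with the rise $a_k\to b_k$. This identifies PPPs
with the closed walks on the positive integers, made of rises and falls, whose
last step is a rise. By~\eqref{eq:cycle}, Viennot's bijection identifies all
nonempty closed walks with the pairs $(H,u)$, where $H$ is a pyramid of segments
and $u$ is a point of its top $[a,b]$. The rises of the walk become the segments
of $H$. The last step of the walk is the arc of the top cycle which enters $u$,
and it is a rise if and only if $u=b$. So each pyramid comes from exactly one
PPP.
\end{proof}

\noindent{\bf Other types.}
The length generating functions of fully commutative elements in the affine
types $\widetilde B$, $\widetilde C$ and $\widetilde D$ are computed
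in~\cite{BBJN} from heaps. These groups are also groups of permutations of
$\zs$~\cite[Chapter~8]{BB}. We do not know whether running maxima give equally
direct proofs for them.

\end{document}
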